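\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\gb}{{\mathfrak b}}
\newcommand{\gc}{{\mathfrak c}}
\newcommand{\gd}{{\mathfrak d}}
\newcommand{\gii}{{\mathfrak e}}
\newcommand{\gE}{{\mathfrak E}}
\newcommand{\gf}{{\mathfrak f}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Sf}{S_{\rm f}}
\newcommand{\ti}{\widetilde}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
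\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[square of class numbers]
{A short proof of the mean value theorem for the square of
class number times regulator of quadratic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taniguchi determined the mean square of class number times regulator
for the quadratic extensions of a number field with finitely many
prescribed completions, at least two of which are fields.
His proof uses zeta functions of prehomogeneous vector spaces.
We give a short proof from class field theory and
Landau's form of the P\'olya--Vinogradov inequality.
It needs no hypothesis on the completions, which confirms
a conjecture of Taniguchi, and it saves a power in the error term.
His formula for the correlation coefficient
follows from the same computation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}

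Throughout, $k$ is a number field of degree $n$,
with $r_1$ real places, $r_2$ complex places and $e_k$ roots of unity.
We write $\Delta_k$ for the absolute value of its discriminant,
$\zeta_k(s)$ for its Dedekind zeta function,
and $\rho=\Res_{s=1}\zeta_k(s)$.
The completion of $k$ at a place $v$ is $k_v$,
and for finite $v$ its residue field has $q_v$ elements.

Take a finite set $S$ of places containing the infinite ones,
and let $\Sf$ consist of the finite places in $S$.
Choose a separable quadratic $k_v$-algebra $L_v$ for each $v\in S$,
and write $L_S=(L_v)_{v\in S}$.
The family to be studied is
\[
\cQ(L_S,X)=\{F\mid [F:k]=2,\
F\otimes k_v\cong L_v\ (v\in S),\ \N(\Delta_{F/k})\leq X\},
\]
where $\N(\Delta_{F/k})$ is the norm of the relative discriminant.
Our purpose is to give a short proof of the following theorem
on the class numbers $h_F$ and the regulators $R_F$ in this family.

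\begin{thm}[Theorem \ref{maintheorem}]\label{introtheorem}
For every $L_S$, the limit
\[
\lim_{X\to\infty}\frac1{X^2}\sum_{F\in\cQ(L_S,X)}h_F^2R_F^2
\]
exists and equals
\[
\frac{\rho^3\Delta_k^2e_k^2\zeta_k(2)^2}
{2^{r_1+r_2+1}2^{2r_1(L_S)}(2\pi)^{2r_2(L_S)}}
\prod_{v\in\Sf}\gii_v(L_v)\prod_{v\notin S}\gE_v.
\]
\end{thm}

In this formula $r_1(L_S)$ and $r_2(L_S)$ are defined by
$\prod_{v\mid\infty}L_v\cong\R^{r_1(L_S)}\times\C^{r_2(L_S)}$,
and the local factors are
\begin{align*}
\gE_v&=1-3q_v^{-3}+2q_v^{-4}+q_v^{-5}-q_v^{-6},\\
\gii_v(L_v)&=
\begin{cases}
\frac12(1+q_v^{-1})(1-q_v^{-2})
 & L_v\cong k_v\times k_v,\\
\frac12(1-q_v^{-1})^3
 & L_v\text{ an unramified field},\\
\frac12\N(\Delta_{L_v/k_v})^{-1}(1-q_v^{-1})(1-q_v^{-2})^2
 & L_v\text{ a ramified field}.
\end{cases}
\end{align*}

When at least two of the $L_v$ are fields,
this is the main theorem of Taniguchi \cite[Theorem 10.12]{tani}.
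The general case is \cite[Conjecture 10.14]{tani}.
(We use the numbering of the arXiv version.
Its introduction prints the last product over all finite places,
but its Theorem 10.12 has $v\notin S$, as above.)
Earlier, Datskovsky \cite{dats} had found the mean value of $h_FR_F$
over a general $k$, and Kable and Yukie \cite{kayu} that of
$h_FR_Fh_{F^\ast}R_{F^\ast}$ for the paired fields described below.
For $k=\Q$ all moments are known. See
Barban \cite{barb}, Jutila \cite{juti}, Granville and Soundararajan \cite{grso},
and, for error terms much stronger than ours,
Balestrieri, Destagnol, Lyczak, Park and Rome \cite{bdlpr}.

The argument also gives the second theorem of \cite{tani}.
Let $\ti k$ be a fixed quadratic extension of $k$.
For a quadratic extension $F\neq\ti k$, let $F^\ast$ be
the third quadratic extension of $k$ inside $F\ti k$.

\begin{thm}[Theorem \ref{cor}]\label{introcor}
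Suppose that $\ti k/k$ is unramified outside $S$.
Then, with $F$ running through $\cQ(L_S,X)\setminus\{\ti k\}$, the quotient
\begin{equation}\label{quotient}
\frac{\sum_F h_FR_Fh_{F^\ast}R_{F^\ast}}
{\left(\sum_F h_F^2R_F^2\right)^{1/2}
\left(\sum_F h_{F^\ast}^2R_{F^\ast}^2\right)^{1/2}}
\end{equation}
tends, as $X\to\infty$, to
\begin{equation}\label{corvalue}
\prod_{\substack{v\notin S\\ v\text{ inert in }\ti k}}
\left(1-\frac{2q_v^{-2}}{1+q_v^{-1}+q_v^{-2}-2q_v^{-3}+q_v^{-5}}\right).
\end{equation}
\end{thm}

In \cite[Theorem 11.2]{tani} it is further assumed that no dyadic place
ramifies in $\ti k$, and that each of $F$ and $F^\ast$
is non-split at two places of $S$.

\smallskip

The proof in \cite{tani}, the only one we know over a general $k$,
starts from the principal part of the zeta function
of the space of pairs of quaternion algebras, determined in \cite{zfps}.
It then requires the estimates of local zeta functions in \cite{kayu},
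the volumes of orbits at every kind of place,
and a filtering process with a Tauberian theorem.
We use none of these.

Instead we average $L(1,\chi_F)^2$ directly,
where $\chi_F$ is the character of $F/k$.
The one analytic input is Landau's estimate of 1918.
It implies that a character sum over the ideals of norm at most $x$
cancels once $x$ exceeds the $3/5$-th power of the norm of the modulus.
We apply it twice.
The first application cuts off the series for $L(1,\chi_F)$ at $X^{3/4}$,
which leaves the sums $\sum_F\chi_F(\ga)$ with $\N(\ga)\leq X^{3/2}$.
By reciprocity these are again character sums,
of length about $X$ and to a modulus of norm about $\N(\ga)$.
As $\frac32\cdot\frac35<1$, the second application shows that
only the squares $\ga$ matter, and they give the Euler product.

The ingredients are all known, and our contribution is to show
that they suffice over any $k$.
Truncating the series and isolating the squares is the classical method
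over $\Q$, used in \cite{barb,juti,grso}.
In particular \cite[Lemma 4.1]{grso} is the model
for Proposition \ref{average}, and sharper estimates of this kind
over $\Q$, with local conditions, are in \cite{tani26}.
The description of the family by characters of the $S$-ideles,
with the $S$-units handled by orthogonality, comes from
the counting of abelian extensions by Wright \cite{wright} and Wood \cite{wood}.
Exchanging the two variables by reciprocity, over a principal ring of
$S$-integers, is also basic in the theory of
double Dirichlet series; see \cite{fhl}.

\smallskip

The paper is arranged as follows.
Section \ref{sec:not} fixes the notation and lists the facts
taken from class field theory.
Section \ref{sec:rev} recalls Landau's estimate,
and Section \ref{sec:ave} uses it to average $\chi_F(\ga)$ over the family.
The local densities are computed in Section \ref{sec:loc},
at all finite places at once.
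Theorem \ref{introtheorem} is proved in Section \ref{sec:mea}
and Theorem \ref{introcor} in Section \ref{sec:cor}.

\section{Notation}\label{sec:not}

An ideal means a non-zero integral ideal of $k$.
Its absolute norm is $\N(\ga)$, and $\mu$ is the M\"obius function on ideals.
For a finite place $v$, let $\gp_v$ be the corresponding prime ideal,
$\co_v$ the ring of integers of $k_v$, and $\pi_v$ a uniformizer.
We write $v\mid\ga$ for $\gp_v\mid\ga$, and set
\[
t_v=q_v^{-1},\qquad \delta=\frac1{n+2}.
\]
We always take $X\geq2$. Implied constants may depend on $k$, on $L_S$,
and on the character $\psi$ introduced in Section \ref{sec:loc},
but on nothing else.

Let $\A^\times$ be the idele group of $k$.
A {\em real character} is a continuous homomorphism
$\chi\colon\A^\times/k^\times\to\{\pm1\}$.
It has local components $\chi_v$ and a conductor $\gf(\chi)$,
which is an ideal.
We put $\chi(\gp_v)=\chi_v(\pi_v)$ if $\chi_v$ is unramified and
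$\chi(\gp_v)=0$ otherwise, and extend this to a completely multiplicative
function on ideals. The result is a primitive narrow ray class character,
and $L(s,\chi)=\sum_\ga\chi(\ga)\N(\ga)^{-s}$ is its $L$-function.
The Euler factor at $s=1$ is $\ell_v(\chi_v)$, where for a character
$\theta$ of $k_v^\times$ we put
$\ell_v(\theta)=(1-\theta(\pi_v)t_v)^{-1}$ if $\theta$ is unramified and
$\ell_v(\theta)=1$ otherwise.

We use the following facts from class field theory (see \cite{weil}).
The quadratic extensions $F$ of $k$ correspond bijectively to the non-trivial
real characters $\chi_F$.
The value $\chi_F(\gp_v)$ is $1$, $-1$ or $0$ according as $v$ is split,
inert or ramified in $F$, so that $\zeta_F(s)=\zeta_k(s)L(s,\chi_F)$.
Likewise the separable quadratic $k_v$-algebras correspond bijectively to the
characters $k_v^\times\to\{\pm1\}$.
Here $k_v\times k_v$ corresponds to the trivial character,
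and $F\otimes k_v$ to $(\chi_F)_v$.
Both globally and locally, the relative discriminant equals the conductor.
The character corresponding to $L_v$ is always called $\eta_v$.

\section{Review of character sums over ideals}\label{sec:rev}

For a real character $\chi$, let $\varepsilon(\chi)$ be $1$ if $\chi$ is trivial
and $0$ otherwise.

\begin{thm}[Landau]\label{landau}
If $\chi$ is a real character of conductor $\gf$ and $x\geq1$, then
\[
\sum_{\N(\ga)\leq x}\chi(\ga)=\varepsilon(\chi)\rho x
+O\left(\N(\gf)^{\frac1{n+1}}(\log 2\N(\gf))^n\,x^{1-\frac2{n+1}}\right),
\]
with a constant depending only on $k$.
\end{thm}

For trivial $\chi$ this is the count of ideals \cite[Satz 210]{landb}.
For non-trivial $\chi$ it is the P\'olya--Vinogradov inequality if $n=1$,
and the theorem of \cite{landa} in general;
see also \cite[Theorem 8]{bdm}.
We need only the following weaker consequence.

\begin{lem}\label{sums}
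Let $\chi$ be a real character, $\gm$ an ideal divisible by $\gf(\chi)$,
and $\rho_\gm=\rho\prod_{v\mid\gm}(1-t_v)$. For all $x>0$,
\begin{align}
\sum_{\substack{\N(\ga)\leq x\\(\ga,\gm)=1}}\chi(\ga)
&=\varepsilon(\chi)\rho_\gm x+O(\N(\gm)^{3\delta/5}x^{1-\delta}),
\label{all}\\
\sum_{\substack{\N(\ga)\leq x\\(\ga,\gm)=1}}\mu(\ga)^2\chi(\ga)
&=\varepsilon(\chi)\rho_\gm x\prod_{\gp_v\nmid\gm}(1-t_v^2)
+O(\N(\gm)^{3\delta/5}x^{1-\delta}).
\label{squarefree}
\end{align}
\end{lem}

\begin{proof}
Put $y=\N(\gm)^{11/20}/x$.
The error in Theorem \ref{landau} is $O(xy^{2/(n+1)})$ if $y\leq1$,
and it is trivially $O(x)$ for all $x>0$.
Since $0<\delta\leq2/(n+1)$, it is $O(xy^\delta)$ for all $x>0$.
The left side of \eqref{all} equals
\[
\sum_{\gc\mid\gm}\mu(\gc)\chi(\gc)\sum_{\N(\gb)\leq x/\N(\gc)}\chi(\gb),
\]
and $\gm$ has $O(\N(\gm)^{\delta/20})$ divisors. This gives \eqref{all}.
As $\mu(\ga)^2=\sum_{\gc^2\mid\ga}\mu(\gc)$,
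the left side of \eqref{squarefree} equals
\[
\sum_{(\gc,\gm)=1}\mu(\gc)
\sum_{\substack{\N(\gb)\leq x/\N(\gc)^2\\(\gb,\gm)=1}}\chi(\gb).
\]
We apply \eqref{all} to every inner sum.
The series $\sum_\gc\N(\gc)^{2\delta-2}$ converges because $\delta<1/2$,
and \eqref{squarefree} follows.
\end{proof}

\section{The average of the characters}\label{sec:ave}

We call $S$ {\em large} if it contains the places dividing $2$ and
the ring $\co_S$ of $S$-integers is a principal ideal domain.
The class group being finite, every $S$ lies in a large set.
In this section $S$ is large.

Let $I$ be the set of ideals prime to all $\gp_v$ with $v\in\Sf$.
Let $\cC(X)$ be the set of real characters $\chi$ such that
$\chi_v=\eta_v$ for all $v\in S$ and $\N(\gf(\chi))\leq X$.
It consists of the $\chi_F$ with $F\in\cQ(L_S,X)$,
and possibly the trivial character.

\begin{defn}
We put
\[
D=\prod_{v\in\Sf}\N(\Delta_{L_v/k_v}),\qquad
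\kappa=\frac{\rho}{2^{\#S}D}\prod_{v\in\Sf}(1-t_v)\prod_{v\notin S}(1-t_v^2).
\]
For $\ga\in I$ we put $g(\ga)=\prod_{v\mid\ga}(1+t_v)^{-1}$
if $\ga$ is the square of an ideal, and $g(\ga)=0$ otherwise.
\end{defn}

\begin{prop}\label{average}
Uniformly for $\ga\in I$,
\[
\sum_{\chi\in\cC(X)}\chi(\ga)
=\kappa g(\ga)X+O(\N(\ga)^{3\delta/5}X^{1-\delta}).
\]
In particular, $\#\cC(X)=O(X)$.
\end{prop}

\begin{proof}
Put $J=\prod_{v\in S}k_v^\times\times\prod_{v\notin S}\co_v^\times$
and $U=\co_S^\times$.
Since $\co_S$ is principal, $\A^\times=k^\times J$,
and so $\A^\times/k^\times\cong J/U$.
By the unit theorem $U$ is the product of $\Z^{\#S-1}$
and a cyclic group of even order, so $[U:U^2]=2^{\#S}$.
For non-zero $\alpha\in\co_S$ and squarefree $\gd\in I$ we write
\[
\eta(\alpha)=\prod_{v\in S}\eta_v(\alpha),\qquad
\leg\alpha\gd=\prod_{v\mid\gd}\leg\alpha{\gp_v},
\]
where the last symbol is the Legendre symbol of the residue field.

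For $v\notin S$, the Legendre symbol is the only character
of $\co_v^\times$ of order $2$, and its conductor is $\gp_v$.
Hence the characters $J\to\{\pm1\}$ with components $\eta_v$ at $v\in S$
correspond bijectively to the squarefree $\gd\in I$,
where $\gd$ is the product of the ramified primes outside $S$.
Such a character is trivial on $U$ if and only if
\begin{equation}\label{units}
\eta(u)\leg u\gd=1\qquad\text{for all }u\in U.
\end{equation}
In that case it defines a real character $\chi_\gd$,
whose conductor has norm $D\N(\gd)$.
Thus $\cC(X)$ is the set of these $\chi_\gd$ with $\N(\gd)\leq X/D$.

Let $\alpha$ generate $\ga\co_S$. We claim that
\[
\chi_\gd(\ga)=\eta(\alpha)\leg\alpha\gd.
\]
If $\ga$ and $\gd$ have a common factor, both sides vanish.
Otherwise we evaluate $\chi_\gd$ at the principal idele $\alpha$.
The places in $S$, those dividing $\gd$ and those dividing $\ga$ contribute
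$\eta(\alpha)$, $\leg\alpha\gd$ and $\chi_\gd(\ga)$ respectively,
and all others contribute $1$.
The product of these three signs is $1$, which proves the claim.
Detecting \eqref{units} by averaging over $U/U^2$, we obtain
\begin{equation}\label{reciprocity}
\sum_{\chi\in\cC(X)}\chi(\ga)
=\frac1{2^{\#S}}\sum_{u\in U/U^2}\eta(u\alpha)
\sum_{\substack{\gd\in I\text{ squarefree}\\ \N(\gd)\leq X/D}}
\leg{u\alpha}\gd.
\end{equation}

Fix $u$, let $\phi$ be the real character of $k(\sqrt{u\alpha})/k$
(trivial if $u\alpha$ is a square), and put
$\gm=4\ga\prod_{v\in\Sf}\gp_v$.
At a finite place $v$, the element $u\alpha$ is a square times
some $\beta\in\co_v$ with $\ord_v(\beta)\leq1$,
and $\beta$ is a unit unless $v\in S$ or $v\mid\ga$.
The local discriminant divides $4\beta$, so $\gf(\phi)$ divides $\gm$.
Moreover $\leg{u\alpha}\gd$ equals $\phi(\gd)$ if $(\gd,\gm)=1$,
and vanishes for the other $\gd\in I$.
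So the inner sum in \eqref{reciprocity} is the sum \eqref{squarefree}
for $\phi$, with $x=X/D$ and $\N(\gm)\ll\N(\ga)$.

It has a main term only if $u\alpha$ is a square in $k$,
and then $\eta(u\alpha)=1$.
Since $\co_S$ is principal, this happens for exactly one class $u$
if $\ga$ is a square, and for none otherwise.
In the first case the main term of \eqref{reciprocity} is
\[
\frac{\rho X}{2^{\#S}D}\prod_{v\mid\gm}(1-t_v)
\prod_{\gp_v\nmid\gm}(1-t_v^2)=\kappa g(\ga)X.\qedhere
\]
\end{proof}

\section{Computation of the local densities}\label{sec:loc}

Let $\psi$ be a real character and $v$ a finite place.
Only $\psi=1$ is needed for Theorem \ref{introtheorem};
the general case is used in Section \ref{sec:cor}.

\begin{defn}\label{densities}
For a separable quadratic $k_v$-algebra $L_v$ we put
\[
m_v^\psi(L_v)=\frac{1-t_v}2\cdot
\frac{\ell_v(\eta_v)\ell_v(\eta_v\psi_v)}{\N(\Delta_{L_v/k_v})}.
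\]
If $\psi_v$ is unramified, we also put
\[
P_v^\psi=\frac{1+\psi(\gp_v)t_v^2}{(1-t_v^2)^2},\qquad
M_v^\psi=(1-t_v)(t_v+P_v^\psi).
\]
\end{defn}

The numbers $M_v^\psi$ are positive and equal to $1+O(t_v^2)$,
so their product converges to a positive number.
For $\psi=1$, substitution gives
\begin{equation}\label{compare}
\begin{aligned}
(1-t_v^2)^2m_v^1(L_v)&=\gii_v(L_v),\\
(1-t_v^2)^2M_v^1&=(1-t_v)(1+t_v+t_v^2-2t_v^3+t_v^5)=\gE_v.
\end{aligned}
\end{equation}

The next lemma is the quadratic case of Serre's mass formula \cite{serre}.
We include a proof, in which the dyadic places need no separate treatment.

\begin{lem}\label{mass}
The sum of $\N(\Delta_{L_v/k_v})^{-1}$
over the ramified quadratic extensions $L_v$ of $k_v$ is $2t_v$.
\end{lem}

\begin{proof}
Each character $\theta\colon\co_v^\times\to\{\pm1\}$ has two extensions to
a character $k_v^\times\to\{\pm1\}$.
So we must show that $\sum_\theta t_v^{c(\theta)}=1+t_v$,
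where $c(\theta)$ is the exponent of the conductor
and the trivial $\theta$ is included.
Let $a_j$ be the number of $\theta$ with $c(\theta)\leq j$, so that $a_0=1$.
For $j\geq1$, $a_j$ is the index of the squares in
$(\co_v/\pi_v^j\co_v)^\times$,
which is the number of solutions of $x^2=1$ in this group.
Giving $\co_v$ volume $1$, we see that $a_jt_v^j$ is the volume of
$\{x\in\co_v\mid\ord_v(x^2-1)\geq j\}$. Hence
\[
\sum_{j\geq1}a_jt_v^j=\int_{\co_v}\ord_v\bigl((x-1)(x+1)\bigr)\,dx
=2\int_{\co_v}\ord_v(x)\,dx=\frac{2t_v}{1-t_v},
\]
and $\sum_\theta t_v^{c(\theta)}=(1-t_v)\sum_{j\geq0}a_jt_v^j=1+t_v$.
\end{proof}

\begin{prop}\label{additive}
If $\psi_v$ is unramified, then $\sum_{L_v}m_v^\psi(L_v)=M_v^\psi$,
the sum being over all separable quadratic $k_v$-algebras.
\end{prop}

\begin{proof}
Write $t=t_v$ and $z=\psi(\gp_v)=\pm1$.
The two algebras with $\eta_v$ unramified contribute
\[
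\frac{1-t}2\left(\frac1{(1-t)(1-zt)}+\frac1{(1+t)(1+zt)}\right)
=(1-t)P_v^\psi.
\]
For the others both factors $\ell_v$ are $1$,
so they contribute $(1-t)t$ by Lemma \ref{mass}.
\end{proof}

\section{The mean value theorem}\label{sec:mea}

Now $S$ is again any finite set of places containing the infinite ones.
We first prove a mean value theorem for the $L$-values,
and then pass to class numbers.

\begin{thm}\label{prelim}
Let $\psi$ be a real character unramified outside $S$, and put
\[
A_\psi(L_S)=\frac\rho{2^{r_1+r_2}}
\prod_{v\in\Sf}m_v^\psi(L_v)\prod_{v\notin S}M_v^\psi.
\]
Then
\[
\sum_{\substack{F\in\cQ(L_S,X)\\ \chi_F\neq\psi}}
L(1,\chi_F)L(1,\chi_F\psi)=A_\psi(L_S)X+O(X^{1-\delta/10}).
\]
\end{thm}

\begin{proof}
Let $T\supset S$ be a large set.
The family $\cQ(L_S,X)$ is the disjoint union of the $\cQ(L_T,X)$
over the finitely many $L_T$ extending $L_S$.
By Proposition \ref{additive}, $A_\psi(L_S)$ is the sum of the corresponding
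$A_\psi(L_T)$. We may therefore assume that $S$ is large.
Write $L^S(s,\chi)=\sum_{\ga\in I}\chi(\ga)\N(\ga)^{-s}$ for the $L$-function
without its Euler factors in $S$, and put $Y=X^{3/4}$.

We begin with the truncation.
Let $\chi\in\cC(X)$ with $\chi\neq1,\psi$,
and let $\phi$ be $\chi$ or $\chi\psi$.
Then $\phi$ is non-trivial, and
$\gm=\gf(\phi)\prod_{v\in\Sf}\gp_v$ has norm $O(X)$.
By \eqref{all},
\[
\sum_{\ga\in I,\ \N(\ga)\leq x}\phi(\ga)\ll X^{3\delta/5}x^{1-\delta}.
\]
By partial summation, the series for $L^S(s,\phi)$ converges for
$\Re(s)>1-\delta$, and at $s=1$ its terms with $\N(\ga)>Y$ have sum
$O(X^{3\delta/5}Y^{-\delta})=O(X^{-3\delta/20})$.
The terms with $\N(\ga)\leq Y$ trivially have sum $O(\log X)$. Hence
\begin{equation}\label{truncated}
L^S(1,\chi)L^S(1,\chi\psi)
=\sum_{\substack{\ga,\gb\in I\\ \N(\ga),\N(\gb)\leq Y}}
\frac{\chi(\ga\gb)\psi(\gb)}{\N(\ga\gb)}+O(X^{-\delta/10}).
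\end{equation}

Next we sum \eqref{truncated} over these $O(X)$ characters.
The double sum is $O(\log^2X)$ for any $\chi$,
so on the right we may sum over the whole of $\cC(X)$.
We apply Proposition \ref{average} to $\ga\gb$.
Its error terms contribute
\[
\ll X^{1-\delta}\biggl(\sum_{\N(\ga)\leq Y}\N(\ga)^{3\delta/5-1}\biggr)^2
\ll X^{1-\delta}Y^{6\delta/5}=X^{1-\delta/10}.
\]
Therefore
\begin{multline}\label{diagonal}
\sum_{\chi\in\cC(X),\ \chi\neq1,\psi}L^S(1,\chi)L^S(1,\chi\psi)\\
=\kappa X\sum_{\substack{\ga,\gb\in I\\ \N(\ga),\N(\gb)\leq Y}}
\frac{g(\ga\gb)\psi(\gb)}{\N(\ga\gb)}+O(X^{1-\delta/10}).
\end{multline}

It remains to evaluate the last sum.
The series $\sum_{\ga,\gb}g(\ga\gb)\N(\ga\gb)^{-3/4}$ converges,
since its Euler factors are $1+O(t_v^{3/2})$.
So dropping the bounds on $\N(\ga)$ and $\N(\gb)$ changes our sum by
$O(Y^{-1/4})$, which is $O(X^{-\delta/10})$.
The completed sum is an Euler product over $v\notin S$.
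Separating the terms with $i,j$ both even from those with $i,j$ both odd,
we find
\[
\sum_{\substack{i,j\geq0\\ i+j\text{ even}}}\psi(\gp_v)^jt_v^{i+j}=P_v^\psi.
\]
The Euler factor at $v$ is thus
\[
1+\frac{P_v^\psi-1}{1+t_v}=\frac{M_v^\psi}{1-t_v^2},
\]
and the right side of \eqref{diagonal} becomes
\[
\frac{\rho X}{2^{\#S}D}\prod_{v\in\Sf}(1-t_v)\prod_{v\notin S}M_v^\psi
+O(X^{1-\delta/10}).
\]
Finally we multiply by
$\prod_{v\in\Sf}\ell_v(\eta_v)\ell_v(\eta_v\psi_v)$
to restore the missing Euler factors.
Since $\#S=r_1+r_2+\#\Sf$, the theorem follows.
\end{proof}

Put
\[
c(L_S)=\frac{\rho\Delta_ke_k}{2^{r_1(L_S)}(2\pi)^{r_2(L_S)}}.
\]

\begin{thm}\label{maintheorem}
For every $L_S$,
\[
\sum_{F\in\cQ(L_S,X)}h_F^2R_F^2
=\frac{c(L_S)^2\rho\,\zeta_k(2)^2}{2^{r_1+r_2+1}}
\prod_{v\in\Sf}\gii_v(L_v)\prod_{v\notin S}\gE_v\cdot X^2
+O(X^{2-\delta/10}).
\]
\end{thm}

\begin{proof}
For $F\in\cQ(L_S,X)$ the class number formula reads
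\[
\rho L(1,\chi_F)=\Res_{s=1}\zeta_F(s)
=\frac{2^{r_1(L_S)}(2\pi)^{r_2(L_S)}h_FR_F}{e_F\Delta_F^{1/2}},
\]
and $\Delta_F=\Delta_k^2\N(\Delta_{F/k})$.
If $e_F\neq e_k$, then $F$ is generated over $k$ by one of the
finitely many roots of unity of degree at most $2n$ over $\Q$.
So with finitely many exceptions,
\begin{equation}\label{cnf}
h_FR_F=c(L_S)\N(\Delta_{F/k})^{1/2}L(1,\chi_F).
\end{equation}
Theorem \ref{prelim} with $\psi=1$ and partial summation now give
\[
\sum_{F\in\cQ(L_S,X)}h_F^2R_F^2
=\tfrac12c(L_S)^2A_1(L_S)X^2+O(X^{2-\delta/10}).
\]
By \eqref{compare},
\[
A_1(L_S)=\frac{\rho\,\zeta_k(2)^2}{2^{r_1+r_2}}
\prod_{v\in\Sf}\gii_v(L_v)\prod_{v\notin S}\gE_v.
\]
This proves the theorem, and with it Theorem \ref{introtheorem}.
\end{proof}

\section{The correlation coefficient}\label{sec:cor}

Let $\ti k$ be a quadratic extension of $k$ unramified outside $S$,
and take $\psi=\chi_{\ti k}$.
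Then $\chi_{F^\ast}=\chi_F\psi$ for $F\neq\ti k$.
Let $L_v^\ast$ be the algebra with character $\eta_v\psi_v$,
and $L_S^\ast=(L_v^\ast)_{v\in S}$.

\begin{thm}\label{cor}
For every $L_S$, the quotient \eqref{quotient} converges to
\eqref{corvalue} as $X\to\infty$.
\end{thm}

\begin{proof}
Put $\lambda_v=\N(\Delta_{L_v^\ast/k_v})/\N(\Delta_{L_v/k_v})$ and
$\lambda=\prod_{v\in\Sf}\lambda_v$.
An unramified twist does not change a local conductor, so
$\N(\Delta_{F^\ast/k})=\lambda\N(\Delta_{F/k})$.
Thus $F\mapsto F^\ast$ maps $\cQ(L_S,X)\setminus\{\ti k\}$ bijectively onto
$\cQ(L_S^\ast,\lambda X)\setminus\{\ti k\}$.
By \eqref{cnf}, Theorem \ref{prelim} and partial summation,
\begin{align*}
\sum_Fh_FR_Fh_{F^\ast}R_{F^\ast}
&\sim\tfrac12c(L_S)c(L_S^\ast)\lambda^{1/2}A_\psi(L_S)X^2,\\
\sum_Fh_F^2R_F^2&\sim\tfrac12c(L_S)^2A_1(L_S)X^2,\\
\sum_Fh_{F^\ast}^2R_{F^\ast}^2
&\sim\tfrac12c(L_S^\ast)^2A_1(L_S^\ast)\lambda^2X^2.
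\end{align*}
For $v\in\Sf$, Definition \ref{densities} shows that
$m_v^\psi(L_v)^2=\lambda_vm_v^1(L_v)m_v^1(L_v^\ast)$.
The limit of \eqref{quotient} is therefore
\[
\frac{A_\psi(L_S)}{\bigl(\lambda A_1(L_S)A_1(L_S^\ast)\bigr)^{1/2}}
=\prod_{v\notin S}\frac{M_v^\psi}{M_v^1}
=\prod_{v\notin S}
\frac{t_v(1-t_v^2)^2+1+\psi(\gp_v)t_v^2}{t_v(1-t_v^2)^2+1+t_v^2}.
\]
The factor at $v$ is $1$ if $v$ splits in $\ti k$,
and it is the factor in \eqref{corvalue} if $v$ is inert.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bdm}
S. Baier, S. Das and E. A. Molla,
Diophantine approximation with prime denominator
in quadratic number fields under GRH,
arXiv:2312.02628.

\bibitem{bdlpr}
F. Balestrieri, K. Destagnol, J. Lyczak, J. Park and N. Rome,
Counting quadratic points on Fano varieties,
arXiv:2505.17940.

\bibitem{barb}
M. B. Barban,
The ``large sieve'' method and its applications in the theory of numbers,
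{\em Russian Math. Surveys} 21 (1966), 49--103.

\bibitem{dats}
B. Datskovsky,
A mean-value theorem for class numbers of quadratic extensions,
{\em Contemp. Math.} 143 (1993), 179--242.

\bibitem{fhl}
S. Friedberg, J. Hoffstein and D. Lieman,
Double Dirichlet series and the $n$-th order twists of Hecke $L$-series,
{\em Math. Ann.} 327 (2003), 315--338.

\bibitem{grso}
A. Granville and K. Soundararajan,
The distribution of values of $L(1,\chi_d)$,
{\em Geom. Funct. Anal.} 13 (2003), 992--1028.

\bibitem{juti}
M. Jutila,
On character sums and class numbers,
{\em J. Number Theory} 5 (1973), 203--214.

\bibitem{kayu}
A. C. Kable and A. Yukie,
The mean value of the product of class numbers of paired quadratic fields I,
{\em Tohoku Math. J.} 54 (2002), 513--565.

\bibitem{landa}
E. Landau,
Verallgemeinerung eines P\'olyaschen Satzes auf algebraische Zahlk\"orper,
{\em Nachr. Ges. Wiss. G\"ottingen} (1918), 478--488.

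\bibitem{landb}
E. Landau,
{\em Einf\"uhrung in die elementare und analytische Theorie
der algebraischen Zahlen und der Ideale},
Teubner, Leipzig, 1918.

\bibitem{serre}
J.-P. Serre,
Une ``formule de masse'' pour les extensions totalement ramifi\'ees
de degr\'e donn\'e d'un corps local,
{\em C. R. Acad. Sci. Paris S\'er. A} 286 (1978), 1031--1036.

\bibitem{zfps}
T. Taniguchi,
On the zeta functions of prehomogeneous vector spaces
for a pair of simple algebras,
{\em Ann. Inst. Fourier} 57 (2007), 1331--1358.

\bibitem{tani}
T. Taniguchi,
A mean value theorem for the square of class number times regulator
of quadratic extensions,
{\em Ann. Inst. Fourier} 58 (2008), 625--670; arXiv:math/0410531.

\bibitem{tani26}
T. Taniguchi,
Uniform counting of quadratic fields with local conditions,
arXiv:2611.28448.

\bibitem{weil}
A. Weil,
{\em Basic number theory}, third edition,
Springer, 1974.

\bibitem{wood}
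M. M. Wood,
On the probabilities of local behaviors in abelian field extensions,
{\em Compos. Math.} 146 (2010), 102--128.

\bibitem{wright}
D. J. Wright,
Distribution of discriminants of abelian extensions,
{\em Proc. London Math. Soc.} (3) 58 (1989), 17--50.

\end{thebibliography}

\end{document}
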